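\documentclass[12pt, letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ib}{\mathbf{i}}
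\newcommand{\ab}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnum}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\bna}{\begin{enumerate}[{\rm(a)}]}
\newcommand{\ee}{\end{enumerate}}

\title{Domino crystals and the splitting of tensor squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a dominant integral weight $\mu$ of a symmetrizable Kac-Moody
algebra we attach a colored graph $D(\mu)$, called a domino crystal,
whose vertices are fixed points of Kashiwara's involution. We give
positive rules for decomposing $V(\mu)\otimes S^2V(\la)$ and
$V(\mu)\otimes\Lambda^2V(\la)$, and show that their difference is
computed by $D(\mu)$ without cancellation. This solves in all
symmetrizable types the problem solved in type $A$ by the domino
tableaux of Carr\'e and Leclerc. We also prove that $D(2\kappa+\rho)$
is isomorphic to the crystal $B(\kappa)$. As an application, we obtain
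a positive character formula and a Littlewood-Richardson rule for
simple modules with regular dominant half-integral highest weights.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CL}, Carr\'e and Leclerc determined how the square of a Schur
function splits into its symmetric and antisymmetric parts. The
difference of the two parts is $\psi^2(s_\la)$, where $\psi^2$ is the
operation of squaring the variables. They proved that the coefficient
of $s_\nu$ in $s_\mu\,\psi^2(s_\la)$ is, up to an explicit sign, the
number of Yamanouchi domino tableaux of shape $\nu/\mu$ and weight
$\la$.

The Littlewood-Richardson rule itself was extended to every
symmetrizable Kac-Moody algebra $\g$ by Kashiwara \cite{K1} and
Littelmann \cite{Lit}. Their rules give the multiplicity of $V(\nu)$
in $V(\la)\otimes V(\la)$, but they do not say how it is divided
between $S^2V(\la)$ and $\Lambda^2V(\la)$. The Weyl-Kac formula
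answers this question only by an alternating sum. For the classical
Lie algebras, Lecouvey \cite{Le} related the operations $\psi^\ell$ to
branching coefficients and parabolic Kazhdan-Lusztig polynomials,
under restrictions on the type and on the parity of $\ell$.

The closest earlier results are those of Kamnitzer and Tingley. They
showed that the crystal commutor acts on highest weight elements by
Kashiwara's involution $*$ \cite{KT1}, and that for finite-dimensional
$\g$ it is, up to signs, the crystal limit of Drinfeld's unitarized
$R$-matrix \cite{KT2}. Thus it is natural to look among the fixed
points of $*$ for objects which play the role of domino tableaux for
an arbitrary $\g$ and an arbitrary inner shape $\mu$.

In this paper, we construct such objects. We add to the Dynkin diagram
one vertex, joined to the others according to $\mu$, and consider the
set $C(\mu)$ of elements of the enlarged crystal $B(\infty)$ which
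have degree one at the new vertex. The {\em domino crystal} $D(\mu)$
is the set of fixed points of $*$ in $C(\mu)$. It is generated from a
single element by explicit operators $\F_i$
(Theorem~\ref{thm:domino}). Writing $\chi_\la=\ch V(\la)$, we prove
$$\chi_\mu\,\psi^2(\chi_\la)=
\sum_{\substack{b\in D(\mu)\\ \eps_i(b)\le\la(h_i)\ (i\in I)}}
(-1)^{\hgt(\mu-\wt b)}\chi_{2\la+\wt b}.$$
The sign depends only on the weight of $b$, so no terms cancel. The
multiplicities in $V(\mu)\otimes S^2V(\la)$ and
$V(\mu)\otimes\Lambda^2V(\la)$ are the numbers of certain orbits of
$*$ in $C(\mu)$ (Theorem~\ref{thm:main}). When $\g$ is
finite-dimensional and $\mu=0$, this last statement can also be
deduced from \cite{KT1,KT2} by taking traces. Our proof uses no
$R$-matrix. We do not treat higher symmetric or exterior powers.

Next we show that the domino crystals include all the usual highest
weight crystals: $D(2\kappa+\rho)$ is isomorphic to $B(\kappa)$
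(Theorem~\ref{thm:odd}). Finally, we interpret $D(\mu)$ for general
$\mu$. It gives the character of a direct sum of simple modules with
half-integral highest weights, and it computes the product of this
character with $\chi_\la$ (Theorem~\ref{thm:half}).

Several of our methods come from elsewhere. Counting the fixed points
of an involution on a canonical basis by its trace is due to
Stembridge \cite{St}. Enlarged diagrams were used to study canonical
bases of tensor products by Li \cite{Li}. The proof of
Theorem~\ref{thm:odd} combines the Brauer construction of modular
representation theory with the uniqueness argument for dual perfect
graphs in \cite{KKKS}, which is the dual form of an argument of
Berenstein and Kazhdan \cite{BK}.

\vskip 5mm

\section{Kac-Moody algebras}

We begin by fixing notation; see \cite{Kac} for the facts in this
section. Let $I$ be a finite set and let $A=(a_{ij})_{i,j\in I}$ be a
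generalized Cartan matrix such that $s_ia_{ij}=s_ja_{ji}$ for some
positive integers $s_i$. Let $\g$ be the associated Kac-Moody algebra
over $\CC$, with Chevalley generators $e_i,f_i$, simple roots
$\alpha_i$, simple coroots $h_i$ and Weyl group $W$. We denote by $P$
the set of integral weights and by $P^+$ the set of dominant ones, and
we fix $\rho\in P^+$ with $\rho(h_i)=1$ for all $i$. Set
$Q=\bigoplus_i\ZZ\alpha_i$ and $Q^+=\sum_i\ZZ_{\ge0}\alpha_i$. The
height of $\beta=\sum_i n_i\alpha_i$ is $\hgt\beta=\sum_in_i$.

Let $\n^-$ be the subalgebra generated by the $f_i$ and let
$U^-=U(\n^-)$. We write $*$ for the anti-automorphism of $U^-$ fixing
each $f_i$, and $S$ for the anti-automorphism equal to $-1$ on $\n^-$.
Thus
\begin{equation}\label{eq:S}
S(x)=(-1)^{\hgt\beta}x^*\quad\text{for $x\in U^-_{-\beta}$.}
\end{equation}

For $\la\in P^+$, let $V(\la)$ be the simple module with highest
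weight $\la$, let $v_\la$ be its highest weight vector and let
$\chi_\la$ be its character. Set
$R=\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}$.

\begin{prop}[{\cite[Chapter 10]{Kac}}]\label{prop:Kac}\hfill
\bnum
\item As a $U^-$-module, $V(\la)\cong U^-/J_\la$, where
$J_\la=\sum_{i\in I}U^-f_i^{\la(h_i)+1}$.
\item We have $R\chi_\la=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\la+\rho)-\rho}$.
\item A tensor product of modules $V(\la)$ $(\la\in P^+)$ is a direct
sum of such modules.
\ee
\end{prop}

If $M$ is a direct sum of modules $V(\nu)$, then
\begin{equation}\label{eq:coinv}
[M:V(\nu)]=\dim\,(M/\n^-M)_\nu,
\end{equation}
and all the weights of $M/\n^-M$ are dominant.

Define $\psi^2$ on formal characters by $\psi^2(e^\gamma)=e^{2\gamma}$.
Then
\begin{equation}\label{eq:psi}
\psi^2(\chi_\la)=\ch S^2V(\la)-\ch\Lambda^2V(\la).
\end{equation}

\vskip 5mm

\section{Global bases and Kashiwara's involution}\label{sec:global}

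Let $B(\infty)$ be the crystal of $U_q^-(\g)$, with highest weight
element $\one$, Kashiwara operators $\te_i,\tf_i$, and functions
$$\eps_i(b)=\max\{n\mid\te_i^{\,n}b\ne0\},\qquad
\varphi_i(b)=\eps_i(b)+\langle h_i,\wt b\rangle.$$
Let $U^-_\ZZ$ be the subring of $U^-$ generated by the divided powers
$f_i^{(n)}=f_i^n/n!$. Specializing the lower global basis at $q=1$
gives a $\ZZ$-basis $\{G(b)\mid b\in B(\infty)\}$ of $U_\ZZ^-$, which
is also a $\CC$-basis of $U^-$ \cite[\S33.1]{Lu}.

\begin{prop}[{\cite{K1,K2}, \cite[Chapter 14]{Lu}}]\label{prop:G}\hfill
\bnum
\item The set $\{G(b)\mid\eps_i(b)\ge n\}$ is a $\ZZ$-basis of
$\sum_{k\ge n}f_i^{(k)}U^-_\ZZ$, and hence a $\CC$-basis of $f_i^nU^-$.
\item If $\eps_i(b)=0$, then
$f_i^{(n)}G(b)\in G(\tf_i^{\,n}b)+\sum_{\eps_i(b')>n}\ZZ\, G(b')$.
\item There is an involution $b\mapsto b^*$ of $B(\infty)$ such that
$G(b)^*=G(b^*)$.
\ee
\end{prop}

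Set $\eps_i^*(b)=\eps_i(b^*)$ and $\tf_i^*b=(\tf_ib^*)^*$. By (iii),
the statements (i) and (ii) have counterparts for right
multiplication, with $\eps_i^*$ and $\tf_i^*$ in place of $\eps_i$ and
$\tf_i$.

Fix $i\in I$. Each $b\in B(\infty)$ is uniquely of the form
$(\tf_i^*)^kb_0$ with $\eps_i^*(b_0)=0$, and then $k=\eps_i^*(b)$. We
write $b=[b_0,k]$. Kashiwara's embedding theorem, combined with the
tensor product rule, reads as follows.

\begin{prop}[{\cite[Theorem 2.2.1]{K2}}]\label{prop:emb}
Let $b=[b_0,k]$.
\bnum
\item We have
$\eps_i(b)=\max\{\eps_i(b_0),\,k-\langle h_i,\wt b_0\rangle\}$.
\item We have $\tf_ib=[\tf_ib_0,k]$ if $\varphi_i(b_0)>k$, and
$\tf_ib=[b_0,k+1]$ otherwise.
\item If $\varphi_i(b_0)\ge k$ and $\eps_i(b_0)>0$, then
$\te_ib=[\te_ib_0,k]$.
\ee
\end{prop}

We call $c\in B(\infty)$ an {\em $i$-core} if
$\eps_i(c)=\eps_i^*(c)=0$. Let $B_c$ be the set of elements obtained
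from $c$ by applying $\tf_i$ and $\tf_i^*$ any number of times. The
following description of $B_c$ is known (cf.\ \cite[\S1]{TW}). We
derive the form that we need.

\begin{lem}\label{lem:core}
The sets $B_c$ form a partition of $B(\infty)$, and $(B_c)^*=B_{c^*}$.
If $c$ is an $i$-core, then $m=\langle h_i,\wt c\rangle$ is
non-negative, and $B_c$ consists of the distinct elements
$$c(p,k)=[\tf_i^{\,p}c,k]\qquad(0\le p\le m,\ k\ge0).$$
They satisfy $\wt c(p,k)=\wt c-(p+k)\alpha_i$ and
\begin{equation}\label{eq:eps}
\eps_i^*(c(p,k))=k,\qquad \eps_i(c(p,k))=\max\{p,\,2p+k-m\}.
\end{equation}
Moreover, $\tf_i\,c(p,k)$ is $c(p+1,k)$ if $p+k<m$, and is $c(p,k+1)$
otherwise.
\end{lem}

\begin{proof}
Let $\eps_i^*(b_0)=0$. Proposition~\ref{prop:emb}~(i) with $k=0$ gives
$\varphi_i(b_0)\ge0$. By (iii), the condition $\eps_i^*=0$ is
therefore preserved by $\te_i$. Hence $b_0=\tf_i^{\,p}c$ for a unique
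$i$-core $c$ and a unique $p\ge0$, and $m-p=\varphi_i(b_0)\ge0$.
Conversely, (ii) shows that $\eps_i^*(\tf_i^{\,p}c)=0$ for
$0\le p\le m$. Thus every element of $B(\infty)$ is uniquely of the
form $c(p,k)$.

The formulas for $\eps_i$ and $\tf_i$ follow from (i) and (ii). In
particular, for fixed $c$, the set of all $c(p,k)$ is stable under
$\tf_i$ and $\tf_i^*$, so it equals $B_c$. Since $*$ exchanges these
two operators, we have $(B_c)^*=B_{c^*}$.
\end{proof}

\begin{lem}\label{lem:fixed}
The element $c(p,k)$ is fixed by $*$ if and only if $c^*=c$ and
$p=\min\{k,m/2\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:core}, the condition $c^*=c$ is necessary. Assume
that it holds and let $b=c(p,k)$. Then $b^*$ lies in $B_c$ and has the
same weight as $b$. An element of $B_c$ is determined by its weight
and the value of $\eps_i^*$. Hence $b^*=b$ if and only if
$\eps_i(b)=\eps_i^*(b)$. By \eqref{eq:eps}, this means that $p\le k$
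and $2p\le m$, with equality in at least one of them.
\end{proof}

\vskip 5mm

\section{Domino crystals}

Fix $\mu\in P^+$. Let $\widehat I=I\sqcup\{0\}$ and extend $A$ by
$$a_{00}=2,\qquad a_{i0}=-\mu(h_i),\qquad a_{0i}=-s_i\,\mu(h_i)
\qquad(i\in I).$$
The result is a symmetrizable generalized Cartan matrix, with $s_0=1$.
We denote the corresponding objects by $\widehat\n^-$, $\widehat U^-$
and $\widehat B(\infty)$. The results of Section~\ref{sec:global}
apply to them.

Let $E=U^-f_0U^-$ be the part of $\widehat U^-$ of degree one in
$f_0$. It has the basis $\{G(b)\mid b\in C(\mu)\}$, where
$$C(\mu)=\bigsqcup_{\beta\in Q^+}\widehat B(\infty)_{-\alpha_0-\beta}.$$
For $b\in\widehat B(\infty)_{-\alpha_0-\beta}$, we write from now on
$$\wt b=\mu-\beta\in P,\qquad |b|=\hgt\beta.$$
This convention does not change $\langle h_i,\wt b\rangle$ for
$i\in I$. Set $b_\mu=\tf_0\one\in C(\mu)$. When $\mu=0$, the new
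vertex is isolated, and $C(0)$ is identified with the crystal
$B(\infty)$ of $\g$.

\begin{defn}
The {\em domino crystal} of weight $\mu$ is the set
$$D(\mu)=\{b\in C(\mu)\mid b^*=b\}$$
together with the operators $\F_i$ $(i\in I)$ given by
$$\F_ib=\begin{cases}
\tf_i^*\tf_ib&\text{if $j_i(b)\ge2$,}\\
0&\text{if $j_i(b)=1$,}\\
\tf_ib&\text{if $j_i(b)=0$,}
\end{cases}
\qquad\text{where }j_i(b)=2\eps_i(b)+\langle h_i,\wt b\rangle.$$
\end{defn}

\begin{thm}\label{thm:domino}\hfill
\bnum
\item For $b\in D(\mu)$ and $i\in I$, we have $j_i(b)\ge0$ and
$\F_ib\in D(\mu)\sqcup\{0\}$.
\item Each $b\in D(\mu)$ is uniquely of the form $\F_i^kc$ with
$c\in D(\mu)$ and $\eps_i(c)=0$. We have $k=\eps_i(b)$.
\item Let $c\in D(\mu)$ satisfy $\eps_i(c)=0$, and set
$m=\langle h_i,\wt c\rangle$. Then
$$\F_i^kc=\begin{cases}
c(k,k)&\text{if $2k\le m$,}\\
c(m/2,k)&\text{if $2k>m$ and $m$ is even,}\\
0&\text{if $2k>m$ and $m$ is odd.}
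\end{cases}$$
\item The only element of $D(\mu)$ with $\eps_i=0$ for all $i\in I$ is
$b_\mu$. Consequently,
$$D(\mu)=\{\F_{i_1}\cdots\F_{i_r}b_\mu\mid r\ge0,\ i_1,\dots,i_r\in I\}
\setminus\{0\}.$$
\ee
\end{thm}

\begin{proof}
Let $b=c(p,k)\in D(\mu)$. By Lemma~\ref{lem:fixed}, we have
$c\in D(\mu)$ and $p=\min\{k,m/2\}$. Since $\eps_i(b)=k$, we get
$$j_i(b)=2k+m-2(p+k)=m-2p\ge0.$$
If $j_i(b)\ge2$, then $p=k$ and $p+k<m$, so that $\F_ib=c(k+1,k+1)$.
If $j_i(b)=0$, then $p=m/2\le k$, so that $\F_ib=c(m/2,k+1)$. Both
elements are fixed by $*$. If $j_i(b)=1$, then $m=2k+1$, and $B_c$
contains no fixed point with $\eps_i>k$. Thus the non-zero elements
$\F_i^kc$ are exactly the fixed points in $B_c$, which proves (i),
(ii) and (iii).

Suppose that $b\in D(\mu)$ satisfies $\eps_i(b)=0$ for all $i\in I$.
Then also $\eps_i^*(b)=0$ for all $i\in I$. Hence $G(b)$ does not lie
in $\sum_{i\in I}(f_iE+Ef_i)$, by Proposition~\ref{prop:G}. This
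subspace contains every monomial of $E$ other than $f_0$, so
$b=b_\mu$. The last assertion follows from (ii) by induction on $|b|$.
\end{proof}

\vskip 5mm

\section{Symmetric and exterior squares}

The aim of this section is to decompose $V(\mu)\otimes S^2V(\la)$ and
$V(\mu)\otimes\Lambda^2V(\la)$. They are isomorphic to the eigenspaces
of the involution $\tau$ of
$$M=V(\la)\otimes V(\mu)\otimes V(\la)$$
which exchanges the two outer factors. Set
\begin{align*}
C(\mu)^\la&=\{b\in C(\mu)\mid
\text{$\eps_i(b)\le\la(h_i)$ and $\eps_i^*(b)\le\la(h_i)$ for all $i\in I$}\},\\
D(\mu)^\la&=\{b\in D(\mu)\mid
\text{$\eps_i(b)\le\la(h_i)$ for all $i\in I$}\}.
\end{align*}
The first set is stable under $*$, and the second is its set of fixed
points. A subscript $\gamma$ denotes the subset of elements of weight
$\gamma$.

\begin{prop}\label{prop:flip}
The space $M/\n^-M$ has a basis $\{u_b\mid b\in C(\mu)^\la\}$ such
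that $u_b$ has weight $2\la+\wt b$ and
$$\tau(u_b)=(-1)^{|b|}u_{b^*}.$$
\end{prop}

\begin{proof}
For $i\in I$, we have
$$[e_i,f_0]=0,\qquad [h_i,f_0]=\mu(h_i)f_0,\qquad
(\operatorname{ad}f_i)^{\mu(h_i)+1}f_0=0.$$
Hence $\iota(xv_\mu)=(\operatorname{ad}x)f_0$ $(x\in U^-)$ defines a
homomorphism of $[\g,\g]$-modules from $V(\mu)$ onto the part of
$\widehat\n^-$ of degree one in $f_0$. It is injective because
$V(\mu)$ is simple over $[\g,\g]$. By the Poincar\'e-Birkhoff-Witt
theorem, the map
\begin{equation}\label{eq:PBW}
V(\mu)\otimes U^-\longrightarrow E,\qquad v\otimes y\longmapsto\iota(v)y
\end{equation}
is bijective.

Let $\n^-$ act diagonally on $N=U^-\otimes V(\mu)\otimes U^-$, by left
multiplication on the outer factors. Define $\Phi\colon N\to E$ by
$$\Phi(x\otimes v\otimes y)=S(x)\,\iota(v)\,y.$$
For $f\in\n^-$, we have
$$\Phi\bigl(f(x\otimes v\otimes y)\bigr)
=S(x)\bigl(-f\iota(v)+[f,\iota(v)]+\iota(v)f\bigr)y=0.$$
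By induction on the degree of $x$, the space $N/\n^-N$ is spanned by
the classes of the elements $1\otimes v\otimes y$. Thus
\eqref{eq:PBW} shows that $\Phi$ induces an isomorphism
$N/\n^-N\cong E$.

By Proposition~\ref{prop:Kac}~(i), the $\n^-$-module $M$ is the
quotient of $N$ by
$J_\la\otimes V(\mu)\otimes U^-+U^-\otimes V(\mu)\otimes J_\la$.
Therefore
$$M/\n^-M\;\cong\;E\Big/\sum_{i\in I}
\bigl(f_i^{\la(h_i)+1}E+Ef_i^{\la(h_i)+1}\bigr).$$
By Proposition~\ref{prop:G}, the denominator is spanned by the $G(b)$
with $b\in C(\mu)\setminus C(\mu)^\la$. For $b\in C(\mu)^\la$, let
$u_b$ correspond to the class of $G(b)$. These vectors form a basis
and have the stated weights.

Finally, since $S^2=1$ and $S(\iota(v))=-\iota(v)$, we have
$$\Phi(y\otimes v\otimes x)=S(y)\iota(v)x
=-S\bigl(\Phi(x\otimes v\otimes y)\bigr).$$
Hence $\tau$ is induced by $-S$. The element $G(b)$ has total degree
$|b|+1$, so \eqref{eq:S} gives $-S(G(b))=(-1)^{|b|}G(b^*)$.
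\end{proof}

\begin{thm}\label{thm:main}
Let $\la,\mu\in P^+$ and $\beta\in Q^+$, and assume that
$\nu=2\la+\mu-\beta$ is dominant. Let $a$ be the number of two-element
orbits of $*$ in $C(\mu)^\la_{\mu-\beta}$, and let
$d=\#D(\mu)^\la_{\mu-\beta}$. Then
$$\bigl([V(\mu)\otimes S^2V(\la):V(\nu)],\
[V(\mu)\otimes\Lambda^2V(\la):V(\nu)]\bigr)$$
is equal to $(a+d,a)$ if $\hgt\beta$ is even, and to $(a,a+d)$ if
$\hgt\beta$ is odd. In particular,
\begin{equation}\label{eq:main}
\chi_\mu\,\psi^2(\chi_\la)=
\sum_{b\in D(\mu)^\la}(-1)^{|b|}\chi_{2\la+\wt b}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:coinv}, the two multiplicities are the dimensions of the
eigenspaces of $\tau$ in $(M/\n^-M)_\nu$ for the eigenvalues $1$ and
$-1$. By Proposition~\ref{prop:flip}, a two-element orbit contributes
each eigenvalue once, and a fixed point contributes the eigenvalue
$(-1)^{\hgt\beta}$. The same proposition shows that $2\la+\wt b$ is
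dominant for all $b\in C(\mu)^\la$. Hence \eqref{eq:main} follows from
\eqref{eq:psi}.
\end{proof}

The graph $D(\mu)$ does not depend on $\la$. Thus, for fixed $\mu$ and
$\beta$, the absolute difference of the two multiplicities is a
weakly increasing function of each $\la(h_i)$. Its limit is given by a
product formula.

\begin{co}\label{cor:char}
For every $\mu\in P^+$, we have
$$\sum_{b\in D(\mu)}(-1)^{|b|}e^{\wt b}
=\frac{R\,\chi_\mu}{\psi^2(R)}
=\chi_\mu\prod_{\alpha>0}(1+e^{-\alpha})^{-\mult\alpha}.$$
\end{co}

\begin{proof}
By Proposition~\ref{prop:Kac}~(i), any given coefficient of
$e^{-\la}\chi_\la$ agrees with that of $R^{-1}$ once all the
$\la(h_i)$ are large. Multiply \eqref{eq:main} by $e^{-2\la}$ and let
all the $\la(h_i)$ tend to infinity. Only finitely many $b$ contribute
to a given coefficient, so we obtain
$\chi_\mu\,\psi^2(R)^{-1}=R^{-1}\sum_{b}(-1)^{|b|}e^{\wt b}$.
\end{proof}

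\begin{ex}
Let $\g=\mathfrak{sl}_3$ and $\mu=0$. By Corollary~\ref{cor:char}, the
set $D(0)$ has one element of weight $-m\alpha_1-n\alpha_2$ if
$\min\{m,n\}$ is an even number $2k$, and none otherwise. For
$m\ge n$, this element is $\F_2^k\F_1^m\one$, and its global basis
vector is $f_2^{(k)}f_1^{(m)}f_2^{(k)}$. In all cases it has
$(\eps_1,\eps_2)=(m-k,n-k)$. For the adjoint representation,
$D(0)^\rho$ consists of the four elements with
$(m,n)=(0,0),(1,0),(0,1),(2,2)$. Taking dimensions in \eqref{eq:main}
gives $36-28=27-10-10+1$.
\end{ex}

\vskip 5mm

\section{Domino crystals and highest weight crystals}

We now determine $D(\mu)$ when all the $\mu(h_i)$ are odd. Let
$U^-_{\FF_2}=\FF_2\otimes U^-_\ZZ$, and let
$V=\bigoplus_{\beta\in Q^+}V_{-\beta}$ be a graded
$U^-_{\FF_2}$-module with finite-dimensional components and
$V_0=\FF_2v\ne0$. We use the following divided power version of the
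dual perfect bases of \cite{KKKS}.

\begin{defn}\label{def:dp}
Let $\B$ be a homogeneous basis of $V$ with maps
$\f_i\colon\B\to\B\sqcup\{0\}$ $(i\in I)$ of degree $-\alpha_i$, which
are injective where they are non-zero. For $b\in\B$, let $\eps_i(b)$
be the largest $n$ such that $b\in\f_i^n\B$. Set
$V_{i,n}=\sum_{k\ge n}f_i^{(k)}V$. We say that $\B$ is {\em dual
perfect} if
\bna
\item $V_{i,n}$ is spanned by $\{b\in\B\mid\eps_i(b)\ge n\}$,
\item $f_i^{(n)}b-\f_i^nb\in V_{i,n+1}$ whenever $\eps_i(b)=0$,
\item $v$ is the only element of $\B$ with $\eps_i=0$ for all $i\in I$.
\ee
\end{defn}

The next lemma is the analogue of the uniqueness theorem of
\cite[\S6]{KKKS}. That theorem is stated for ordinary powers, so we
give the argument in our setting.

\begin{lem}\label{lem:unique}
If $\B$ and $\B'$ are dual perfect bases of $V$, then there is a
degree-preserving bijection $\B\to\B'$ which commutes with all the
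$\f_i$.
\end{lem}

\begin{proof}
Let $\ib=(i_1,i_2,\dots)$ be a sequence in which each element of $I$
occurs infinitely often. Given $b\in\B$, write $b=\f_{i_1}^{a_1}b_1$
with $\eps_{i_1}(b_1)=0$, then $b_1=\f_{i_2}^{a_2}b_2$ with
$\eps_{i_2}(b_2)=0$, and so on. By (c), this process reaches $v$. Thus
$\ab(b)=(a_1,a_2,\dots)$ has finite support and determines $b$. We
order such sequences lexicographically. Let $b_\ab$ be the element
with $\ab(b_\ab)=\ab$ if there is one, and $0$ otherwise. We claim
that
\begin{equation}\label{eq:lead}
v_\ab:=f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots v\;\in\;
b_\ab+\sum_{\ab(b)>\ab}\FF_2\,b.
\end{equation}
We use induction on the position of the last non-zero entry of $\ab$.
Take \eqref{eq:lead} for $(i_2,i_3,\dots)$ and $(a_2,a_3,\dots)$, and
apply $f_{i_1}^{(a_1)}$. A term $b$ with $\eps_{i_1}(b)>0$ lies in
$V_{i_1,1}$, so it is sent into $V_{i_1,a_1+1}$. A term $b$ with
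$\eps_{i_1}(b)=0$ is sent to $\f_{i_1}^{a_1}b$ modulo
$V_{i_1,a_1+1}$. If this element is non-zero, its sequence is $a_1$
followed by the sequence of $b$. In view of (a), the claim follows.

By \eqref{eq:lead} and descending induction in each degree, the
vectors $v_{\ab'}$ with $\ab'>\ab$ span the same space $V^{>\ab}$ as
the $b\in\B$ with $\ab(b)>\ab$. This space does not depend on $\B$.
Moreover, $b_\ab\equiv v_\ab$ modulo $V^{>\ab}$, and $b_\ab\ne0$ if
and only if $v_\ab\notin V^{>\ab}$. Therefore $b_\ab\mapsto b'_\ab$
defines a bijection $\theta\colon\B\to\B'$ for which the transition
matrix is unitriangular in each degree. For a unitriangular matrix,
the diagonal is the only matching of rows with columns that uses only
non-zero entries. Hence $\theta$ does not depend on $\ib$.

Now choose $i_1=i$. If $b=\f_i^nc$ with $\eps_i(c)=0$, then
$\theta(b)=\f_i^nc'$ with $\eps_i(c')=0$, and $c$ and $c'$ have the
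same sequence with respect to $(i_2,i_3,\dots)$. Thus $c'=\theta(c)$.
The same holds for $\theta^{-1}$, so $\theta$ commutes with $\f_i$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $\kappa\in P^+$. There is a bijection
$\theta\colon B(\kappa)\to D(2\kappa+\rho)$ such that
$\theta\circ\tf_i=\F_i\circ\theta$ for all $i\in I$ and
$\wt\theta(b)=2\wt b+\rho$.
\end{thm}

\begin{proof}
Set $\mu=2\kappa+\rho$. If $\wt b\in\mu-2Q^+$, then $j_i(b)$ is odd,
so $\F_ib$ is $0$ or has weight $\wt b-2\alpha_i$. By
Theorem~\ref{thm:domino}~(iv), all the weights of $D(\mu)$ therefore
lie in $\mu-2Q^+$. The Weyl-Kac formula gives
$R\chi_\mu=e^\rho\psi^2(R\chi_\kappa)$, and Corollary~\ref{cor:char}
becomes
\begin{equation}\label{eq:oddchar}
\sum_{b\in D(\mu)}e^{\wt b}=e^\rho\,\psi^2(\chi_\kappa).
\end{equation}

Let $E_{\FF_2}$ be the part of $\widehat U^-_{\FF_2}$ of degree one in
$f_0$, and set
$$T=\{x\in E_{\FF_2}\mid x^*=x\}\big/\{y+y^*\mid y\in E_{\FF_2}\}.$$
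The classes $t_b$ of the $G(b)$ with $b\in D(\mu)$ form a basis of
$T$, and the class of a $*$-invariant element $\sum_bx_bG(b)$ is
$\sum_{b\in D(\mu)}x_bt_b$. Let $u\in U^-_{\FF_2}$ act on $T$ by
$x\mapsto uxu^*$. This is additive in $u$, because
$u_1xu_2^*+u_2xu_1^*$ has the form $y+y^*$. Thus $T$ is a graded
$U^-_{\FF_2}$-module, where $t_b$ has degree $(\wt b-\mu)/2$.

We shall show that the basis $\{t_b\}$ with the maps $\F_i$ is dual
perfect. Let $T^{\ge n}$ be the span of the $t_b$ with
$\eps_i(b)\ge n$. Proposition~\ref{prop:G}~(i) gives
$T_{i,n}\subset T^{\ge n}$. Let $c\in D(\mu)$ satisfy $\eps_i(c)=0$,
and let $m$ be the odd number $\langle h_i,\wt c\rangle$. By
Proposition~\ref{prop:G}, we have
$$f_i^{(n)}G(c)f_i^{(n)}\equiv f_i^{(n)}G(c(0,n))$$
modulo the left ideal spanned by the $G(b)$ with $\eps_i^*(b)>n$. If
$n>m$, then $\eps_i(c(0,n))>0$, and every term on the right-hand side
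has $\eps_i>n$. If $n\le m$, then $\eps_i(c(0,n))=0$, and the only
term with $\eps_i\le n$ is $G(\tf_i^{\,n}c(0,n))$, with coefficient
$1$. For $2n<m$, the element $\tf_i^{\,n}c(0,n)$ is
$c(n,n)=\F_i^nc$. For $2n>m$, it is not fixed by $*$, by
Lemma~\ref{lem:fixed}. Since $\eps_i=\eps_i^*$ on $D(\mu)$, we obtain
in every case
$$f_i^{(n)}\cdot t_c\equiv t_{\F_i^nc}\mod T^{\ge n+1},$$
where $t_0=0$. By Theorem~\ref{thm:domino}~(ii) and descending
induction on $n$ in each degree, it follows that $T^{\ge n}=T_{i,n}$.
This proves (a) and (b) of Definition~\ref{def:dp}, and (c) is
Theorem~\ref{thm:domino}~(iv).

By (a) and (c), the module $T$ is generated by $t_{b_\mu}$. For
$n>\kappa(h_i)$, we have $f_i^{(n)}\cdot t_{b_\mu}=0$ by
\eqref{eq:oddchar}. Hence $T$ is a quotient of
$$V=U^-_{\FF_2}\Big/\sum_{i\in I}\ \sum_{n>\kappa(h_i)}U^-_{\FF_2}f_i^{(n)}.$$
The module $V$ has a basis consisting of the classes of the $G(b)$
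with $\eps_i^*(b)\le\kappa(h_i)$ for all $i$. This subset of
$B(\infty)$ is stable under the $\te_i$, and it is the crystal
$B(\kappa)$ if $\tf_i$ is set to $0$ whenever it leaves the subset
\cite[Proposition 8.2]{K3}. By Proposition~\ref{prop:G}, the basis is
dual perfect. Now \eqref{eq:oddchar} shows that $V\to T$ is an
isomorphism, and Lemma~\ref{lem:unique} completes the proof.
\end{proof}

For $\mu=2\kappa+\rho$, dividing \eqref{eq:main} by $\chi_\rho$ and
using Theorem~\ref{thm:odd} gives the image under $\psi^2$ of the
usual crystal rule for $\chi_\kappa\chi_\la$. In this sense
Theorem~\ref{thm:main} contains the Littlewood-Richardson rule.

\vskip 5mm

\section{Half-integral highest weights}

For $\mu=2\kappa+\rho$, we have just seen that $D(\mu)$ describes the
simple module with highest weight $(\mu-\rho)/2$. We now extend this
to all $\mu\in P^+$ at the level of characters. We write $L(\Lambda)$
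for the simple module with an arbitrary highest weight $\Lambda$.

Let $\Delta_\mu^+$ be the set of positive real roots $\alpha$ such
that $\langle\alpha^\vee,\mu+\rho\rangle$ is even, and let $W_\mu$ be
the group generated by the corresponding reflections. The set
$$W^\mu=\{w\in W\mid w\alpha>0\text{ for all }\alpha\in\Delta_\mu^+\}$$
is a system of representatives for $W/W_\mu$ \cite{Dy}. Define
$$\Lambda_w=\tfrac12\,w(\mu+\rho)-\rho,\qquad
H(\mu)=\bigoplus_{w\in W^\mu}L(\Lambda_w).$$
For $w\in W^\mu$, the weight $\Lambda_w+\rho$ is conjugate under $W$
to a strictly dominant weight, and it is positive on every positive
real coroot on which it is integral. Its integral Weyl group is
$wW_\mu w^{-1}$. The character formula of Kac and Wakimoto therefore
takes the following form.

\begin{prop}[{\cite[Theorem 1]{KW}}]\label{prop:KW}
For $w\in W^\mu$, we have
$$R\,\ch L(\Lambda_w)=(-1)^{\ell(w)}\sum_{y\in wW_\mu}
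(-1)^{\ell(y)}e^{\frac12y(\mu+\rho)-\rho}.$$
\end{prop}

\begin{thm}\label{thm:half}
Let $\la,\mu\in P^+$. Then we have
\bnum
\item $\displaystyle\ch H(\mu)=\sum_{b\in D(\mu)}e^{(\wt b-\rho)/2}$,
\item $\displaystyle\ch\bigl(H(\mu)\otimes V(\la)\bigr)
=\sum_{b\in D(\mu)^\la}\ch H(2\la+\wt b)$.
\ee
\end{thm}

\begin{proof}
By Proposition~\ref{prop:KW} and the Weyl-Kac formula,
\begin{equation}\label{eq:alt}
\sum_{w\in W^\mu}(-1)^{\ell(w)}e^\rho\,\psi^2(\ch L(\Lambda_w))
=\frac{R\chi_\mu}{\psi^2(R)}.
\end{equation}
A reduced expression of $w$ writes $\mu+\rho-w(\mu+\rho)$ as a sum of
$\ell(w)$ multiples of simple roots. The coefficients are the numbers
$\langle\alpha^\vee,\mu+\rho\rangle$ with $\alpha>0$ and $w\alpha<0$,
and for $w\in W^\mu$ they are all odd. The exponents in
$e^\rho\psi^2(\ch L(\Lambda_w))$ lie in $w(\mu+\rho)-\rho-2Q^+$. Hence
they have the form $\mu-\beta$ with $\hgt\beta\equiv\ell(w)$ modulo
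$2$.

Let $\sigma_\mu$ be the operator which multiplies $e^{\mu-\beta}$ by
$(-1)^{\hgt\beta}$ for $\beta\in Q$. Then \eqref{eq:alt} says that
\begin{equation}\label{eq:sigma}
e^\rho\,\psi^2(\ch H(\mu))=\sigma_\mu\bigl(R\chi_\mu/\psi^2(R)\bigr),
\end{equation}
and (i) follows from Corollary~\ref{cor:char}.

To prove (ii), multiply \eqref{eq:main} by $R/\psi^2(R)$ and apply
$\sigma_{2\la+\mu}$. The exponents in $\psi^2(\chi_\la)$ lie in
$2\la-2Q^+$, so by \eqref{eq:sigma} the left-hand side becomes
$e^\rho\psi^2(\ch H(\mu)\cdot\chi_\la)$. Since
$(-1)^{|b|}\sigma_{2\la+\mu}=\sigma_{2\la+\wt b}$, the term indexed by
$b$ on the right-hand side becomes $e^\rho\psi^2(\ch H(2\la+\wt b))$.
\end{proof}

Assume now that $\g$ is finite-dimensional. We say that
$\Lambda\in\frac12P$ is {\em regular dominant} if
$\langle\alpha^\vee,\Lambda+\rho\rangle\notin\ZZ_{\le0}$ for all
$\alpha>0$. In this case, there is a unique $\mu(\Lambda)\in P^+$ such
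that $2(\Lambda+\rho)\in W(\mu(\Lambda)+\rho)$, and $L(\Lambda)$ is
one of the summands of $H(\mu(\Lambda))$.

\begin{co}
Let $\g$ be finite-dimensional, let $\Lambda\in\frac12P$ be regular
dominant, and set $\mu=\mu(\Lambda)$.
\bnum
\item For $\gamma\in\Lambda+Q$, we have
$\dim L(\Lambda)_\gamma=\#D(\mu)_{2\gamma+\rho}$.
\item Let $\la\in P^+$. Every composition factor of
$L(\Lambda)\otimes V(\la)$ has the form $L(\Lambda')$ with
$\Lambda'\in\Lambda+\la+Q$ regular dominant, and for each such
$\Lambda'$,
$$[L(\Lambda)\otimes V(\la):L(\Lambda')]
=\#D(\mu)^\la_{\mu(\Lambda')-2\la}.$$
\ee
\end{co}

\begin{proof}
In finite type, $W_\mu$ is the stabilizer of $\frac12(\mu+\rho)$
modulo $Q$ \cite[\S3.4]{Hu}. Hence the weights $\Lambda_w$
$(w\in W^\mu)$ are pairwise incongruent modulo $Q$. The assertions
follow from Theorem~\ref{thm:half} by keeping the terms with exponents
in $\Lambda+Q$ and in $\Lambda+\la+Q$, respectively.
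\end{proof}

\end{document}
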